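\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\eop}{\hfill {\footnotesize $\blacksquare$}\medskip}

\title{Symplectic spreads and net replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For odd $n\ge3$ and large characteristic, a symplectic spread of $PG(2n-1,q)$
which contains $q^{n-1/n^2}$ members of the regular spread is shown to be the
regular spread. This leads to a classification, in large characteristic, of the
symplectic spreads of $PG(5,q)$ in which a rational map of bounded degree gives
the plane through a positive proportion of the points. They are the regular
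spread, the twisted field spread and the spread of Ball, Bamberg, Lavrauw and
Penttila.
\end{abstract}

Let $q$ be odd, let $E=GF(q^n)$, and regard $V=E^2$ as the vector space of
$PG(2n-1,q)$, equipped with the alternating form
$$((x,y),(x',y'))=\Tr(xy'-x'y),$$
where $\Tr$ is the trace to $GF(q)$. A {\em Lagrangian} is a totally isotropic
subspace of vector dimension $n$. A {\em partial symplectic spread} is a set of
Lagrangians no two of which share a point, and it is a {\em symplectic spread}
if it has $q^n+1$ members, so that it covers every point. The subspaces $x=0$ and
$y=mx$, for $m\in E$, form the {\em regular} spread. The name of a spread will
also be used for its images under similitudes of the form.

The usual way to make new spreads is net replacement: one keeps part of a known
spread and covers the remaining points differently. Without the form this can be
done very freely. For example, Andr\'e \cite{Andre} splits all but two members of
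the regular spread into $q-1$ nets which can be replaced independently. That it
can be done with symplectic spreads was discovered by Ball, Bamberg, Lavrauw and
Penttila \cite{BBLP}. For odd $n$ they replace half of the twisted field spread
of Bader, Kantor and Lunardon \cite{BKL}. When $n=3$ put
$$M_mx=m^{q^2}x^q+m^qx^{q^2},\qquad T_m=\{(x,M_mx)\},\qquad T'_m=\{(M_my,y)\}.$$
The three spreads just mentioned are then those of Table 1.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|l|}
\hline
name & members other than $x=0$ and $y=0$ \\
\hline
regular & $y=mx$, \ $m\in E^*$ \\
twisted field \cite{BKL} & $T_m$, \ $m\in E^*$ \\
BBLP \cite{BBLP} & $T_m$ for $m$ a square in $E^*$, \ $T'_m$ for $m$ a non-square \\
\hline
\end{tabular}
\end{center}
\caption{Three symplectic spreads of $PG(5,q)$, for every odd $q$}
\end{table}

Ball and Zieve \cite{BZ} drew attention to the scarcity of symplectic spreads of
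$PG(3,q)$. These are regular when $q$ is prime \cite{BGS}, and Bartoli and Durante
\cite{BD} classified those given by a polynomial of low degree. In higher
dimensions there are many examples for even $q$ \cite{KW}. For odd $q$ the large
families come from commutative semifields \cite{GK}, and it is open whether the
number of such semifields is bounded by a polynomial in the order
\cite[Problem 5.1]{KSZ}. Menichetti's theorem \cite{Men} determines the spreads of
$PG(5,q)$ given by a $GF(q)$-linear space of matrices.

We shall prove, for odd $n$ and large characteristic, that the regular spread
admits no symplectic net replacement which keeps as many as $q^{n-1/n^2}$ members
(Theorem~\ref{regular}). In $PG(5,q)$ we determine the symplectic spreads which
keep a positive proportion of the twisted field spread (Theorem~\ref{twisted}),
and we deduce a characterisation of Table 1 (Theorem~\ref{rational}). In all three
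theorems only part of the spread is assumed to have algebraic structure. Nothing
is assumed about the other members.

Each theorem is proved by supposing that there is a sequence of counterexamples
whose characteristic tends to infinity. Fix a non-principal ultrafilter on the
sequence and let $F$, a field of characteristic zero, be the ultraproduct of the
fields $GF(q)$. A variety over $F$ gives varieties of bounded degree over $GF(q)$
for almost all terms of the sequence, and conversely. This preserves dimension
and absolute irreducibility. Estimates are meant along the ultrafilter, and $c$
denotes a positive constant which may change from line to line. We often use the
Lang--Weil estimate \cite{LW}: an absolutely irreducible variety of dimension $r$
and bounded degree has $q^r+O(q^{r-1/2})$ rational points. {\em Irreducible} will
mean absolutely irreducible. An object over an extension of $F$ has {\em $r$
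parameters} if its field of definition has transcendence degree $r$ over $F$. It
is {\em fixed} if it is defined over $\Fb$. From now on $n\ge3$, and $\gamma$ is
either $0$ or $1/n^2$.

Our first task is to attach a variety to an arbitrary large partial spread.

\begin{lemma}\label{carrier}
Let $\cL$ be a partial symplectic spread with at least $cq^n$ members. There is
an irreducible variety $W$ of Lagrangians, defined over $F$, such that
$\cL_0=\cL\cap W$ has at least $cq^{n-2/3}$ members, and at least $cq^n$ if
$\gamma=0$, while every proper closed subset of $W$ contains
$o(q^{-\gamma}|\cL_0|)$ of them.
\end{lemma}

{\it Proof.}
The variety of all Lagrangians has dimension $N=n(n+1)/2$, and $\gamma N\le2/3$.
Choose an irreducible $F$-variety $W$ of least dimension such that
$|\cL\cap W|\ge cq^{n-\gamma(N-\dim W)}$ for some $c>0$. The rational points of a
proper closed subset lie on finitely many irreducible $F$-varieties of smaller
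dimension, and the inequality fails for each of these and every $c>0$. \eop

We call $W$ a {\em carrier} of $\cL$. It has dimension at least $n$. A proper closed
subset of $W\times W$ contains $o(q^{-\gamma}|\cL_0|^2)$ pairs from $\cL_0$. In
particular, two independent generic members of $W$ are disjoint. An irreducible
divisor in $W\times W$ will be called {\em horizontal} if it dominates both
factors. Two Lagrangians are {\em adjacent} if they meet in a hyperplane of each.

\begin{lemma}\label{motion}
Let $L$ be a generic member of a carrier $W$.

{\rm (i)} Suppose that a non-zero subspace $M$ of $L$, algebraic over $F(L)$, has
at most one parameter. Then $M$ is a point, $L$ is spanned by $n$ conjugates of $M$
over $F(L)$, and the rational members of $W$ form a regular spread.

{\rm (ii)} Let $K\subseteq PG(L)$ be an irreducible variety, algebraic over $F(L)$,
which has codimension at most one in a fixed irreducible variety. Then $K$, and
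hence its span, has at most one parameter.

{\rm (iii)} If $\varepsilon$ is a fixed isometry, then no horizontal divisor
consists generically of pairs $(L_1,L_2)$ with $\varepsilon L_1$ adjacent to $L_2$.
\end{lemma}

{\it Proof.}
(i) The sum $M^*$ of the conjugates of $M$ is an $F$-rational function of $L$. It is
injective on $\cL_0$ wherever it is defined, since members of $\cL_0$ are disjoint.
So $M^*$ has at least $n$ parameters. It is the sum of at most $n-\dim M+1$
conjugates, each with at most one parameter. Hence $\dim M=1$, and $L$ is spanned
by conjugates $P_1,\dots,P_n$ which move independently on $n$ curves.

These curves are mutually orthogonal. If $\langle P_1',\dots,P_n'\rangle$ is a
second generic member, then $V$ is the orthogonal direct sum of the lines
$U_i=\langle P_i,P_i'\rangle$. The $i$-th curve is orthogonal to every $U_j$ with
$j\ne i$, so it is $U_i$. Thus $W$ consists of the transversals to $n$ mutually
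orthogonal lines which are conjugate over $F$. The rational transversals form a
regular spread.

(ii) Otherwise $K$ moves in a family of divisors of dimension $r\ge2$ on the fixed
variety. Through a general point of $K$ passes an $(r-1)$-dimensional family of
other members, each meeting $K$ in a proper subvariety. So the members which meet
$K$ form a family of dimension $r$. Two generic members of $W$ then meet, which is
false.

(iii) Suppose that there is such a divisor, and let $D\subset W$ be a component of
its fibre over a generic $L_1$. Any two members of $D$ meet, because $n\ge3$. If
$D$ has two or more parameters, then the divisors of its family through a generic
point cover a dense subset of $W$, and again two generic members of $W$ meet.
Otherwise infinitely many $L_1$ give the same $D$. But $\dim D\ge2$, whereas the
Lagrangians adjacent to two given ones form a family of dimension at most one.
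\eop

The next lemma says that a large family of hypersurfaces covers nearly every
point unless there are systematic tangencies. Its proof combines the argument
behind Nori's weak Lefschetz theorem \cite{Nori} with the use of the fundamental
group of a product in Tao's algebraic regularity lemma \cite{Tao}. In an
$n$-dimensional variety, say that two distinct irreducible hypersurfaces
{\em touch along} an irreducible variety $C$ of dimension $n-2$ if, at its generic
point, both are smooth and have the same tangent space.

\begin{lemma}\label{cover}
Let $W$ be a carrier and $Z$ a smooth irreducible projective $F$-variety of
dimension $n$. Let $L\mapsto Y_L$ be a generically finite $F$-rational map from $W$
to a linear system on $Z$. Suppose that the generic $Y_L$ is reduced and
irreducible, with singular locus of dimension at most $n-3$, and that

{\rm (a)} $Y_{L_1}$ and $Y_{L_2}$ do not touch when $(L_1,L_2)$ is the generic point
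of a horizontal divisor;

{\rm (b)} the generic $Y_L$ touches a fixed hypersurface only along fixed varieties.

\noindent Then the $Y_L$ with $L\in\cL_0$ cover all but $o(q^{n-\gamma})$ rational
points of $Z$.
\end{lemma}

{\it Proof.}
We first show that an irreducible normal finite cover $\widetilde Z\to Z$ over
$\Fb$, which has a rational section over the generic $Y_L$, has degree one. Cut
$Z$ by $n-2$ general hypersurfaces of large degree to obtain a smooth surface
$\Sigma$. By Bertini's theorem its preimage is irreducible, and the general curve
$\Gamma=Y_L\cap\Sigma$ is smooth and irreducible. These curves form a family of
dimension at least three. Blow up $\Sigma$ until the strict transforms, still
called $\Gamma$, have no base point, and normalise the cover. Then $\Gamma$ is nef,
and $\Gamma^2>0$ because the family has dimension greater than one.

The general $\Gamma$ avoids any fixed finite set, in particular the singular
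points of the branch curve. It is transversal to the exceptional curves, since it
was smooth before blowing up. Its other intersections with the branch curve come
from components, not fixed, of the intersection of $Y_L$ with the branch divisor
of $\widetilde Z$. These are transversal by (b). Near a smooth point of the branch
curve the cover has the form $(u,v)\mapsto(u^e,v)$, so the preimage of $\Gamma$ is
smooth. It is connected by the Hodge index theorem, being nef with positive
square. Hence it is irreducible. Since it has a section, the degree is one.

Replace $W$ by a suitable smooth open subset, and let $I=\{(L,m)\mid m\in Y_L\}$.
For a connected finite \'etale cover $\widetilde W\to W$ the pull-back
$\widetilde I$ is irreducible. The algebraic closure of $\Fb(Z)$ in
$\Fb(\widetilde I)$ defines a cover of the kind just considered. Therefore
$\widetilde I\to Z$ has irreducible generic fibre. Choose a dense $F$-open set
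$Z^\circ$ over which $I$ is flat. Then $X=I\times_{Z^\circ}I$ is irreducible, and so
is its pull-back to $\widetilde W\times\widetilde W$. This remains true when $W$ is
made smaller.

We claim that the generic fibre $Y_{L_1}\cap Y_{L_2}\cap Z^\circ$ of $X\to W\times W$
is empty or irreducible. Suppose that it is not empty. Let $X'$ be the
normalisation of the closure of $X$ in $W\times W\times Z$, with Stein factorisation
$X'\to\Omega\to W\times W$. Take a point $w\in\Omega$ above the generic point
$(L_1,L_2)$ of a horizontal divisor. The fibre of $X'$ over $w$ maps onto at least
one component of $Y_{L_1}\cap Y_{L_2}$. By (a) the intersection is transversal at a
general point of that component. So $X'$ is smooth over $W\times W$ there, and
$\Omega$ is unramified at $w$.

Thus no branch divisor of $\Omega$ is horizontal. After shrinking $W$, purity of
the branch locus makes $\Omega$ \'etale. In characteristic zero
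$\pi_1(W\times W)=\pi_1(W)\times\pi_1(W)$ over $\Fb$ \cite[XIII]{SGA}, so $\Omega$
splits completely over some $\widetilde W\times\widetilde W$. As the pull-back of
$X$ is irreducible, $\Omega$ has degree one. This proves the claim.

Finally, put $\ell=|\cL_0|$, and for a rational point $m$ of $Z^\circ$ let $\nu(m)$
count the $L\in\cL_0$ with $m\in Y_L$. Distinct $Y_L$ share $O(q^{n-2})$ rational
points. By the claim, Lemma~\ref{carrier} and the Lang--Weil estimate,
$$\sum\nu(m)=(1+o(q^{-\gamma}))\,\ell q^{n-1},\qquad
\sum\nu(m)^2\le(1+o(q^{-\gamma}))\,\ell^2q^{n-2}+O(\ell q^{n-1}).$$
Since $\ell\ge cq^{7/3}$, the Cauchy--Schwarz inequality shows that $\nu$ is non-zero
at no fewer than $(1-o(q^{-\gamma}))q^n$ points. \eop

We shall also need a cruder observation, which rules out small replacements. Take
at least $cq$ distinct irreducible hypersurfaces of bounded degree in $Z$, and on
each choose at least $cq^{n-1}$ rational points. Then
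\begin{equation}\label{crude}
\mbox{at least $cq^n$ points are chosen in all.}
\end{equation}
Indeed, two of the hypersurfaces share $O(q^{n-2})$ points, so it is enough to apply
inclusion--exclusion to $\lfloor c'q\rfloor$ of them, with $c'$ small.

\begin{theorem}\label{regular}
For every odd $n\ge3$ there is a $p_0$ with the following property. If $GF(q)$ has
characteristic at least $p_0$, and a symplectic spread $\cS$ of $PG(2n-1,q)$ contains
at least $q^{n-1/n^2}$ members of a regular symplectic spread $\cR$, then
$\cS=\cR$.
\end{theorem}

{\it Proof.}
Suppose that $\cS\ne\cR$. At least a fraction $1/n$ of the members of
$\cS\setminus\cR$ have the same largest subfield $GF(q^k)$ of $E$ over which they are
linear. Let $\cL$ be the set of these. We have $k<n$, so $n/k$ is odd and at least
three. The members of $\cL$ are Lagrangians for the form defined by the trace to
$GF(q^k)$. We shall prove that they meet all but $o(q^{n-1/n^2})$ members of $\cR$,
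which is a contradiction. We use only that $\cL$ is a non-empty partial symplectic
spread meeting $O(|\cL|)$ members of $\cR$. Replacing $(q,n)$ by $(q^k,n/k)$
strengthens the assertion, so we may assume that $k=1$.

Over $\Fb$ the space $V$ is the orthogonal sum of the two-dimensional eigenspaces
$V_1,\dots,V_n$ of $E$, which the Frobenius map permutes cyclically. Let $Z$ be the
product of the projective lines $PG(V_i)$, and for $m\in Z$ put
$L_m=m_1\oplus\dots\oplus m_n$. The rational points of $Z$ give the members of $\cR$.
For $J\subseteq\{1,\dots,n\}$ write $V_J=\bigoplus_{i\in J}V_i$. Every $L\in\cL$
satisfies
\begin{equation}\label{cut}
\dim(L\cap V_J)\le|J|-1\qquad\mbox{for }0<|J|<n.
\end{equation}
For otherwise $L\cap V_J$ is a Lagrangian of $V_J$, so the projection onto $V_J$
preserves $L$, and the stabiliser of $L$ in $E$ is larger than $GF(q)$.

For any Lagrangian $L$ satisfying (\ref{cut}), let $Y_L$ be the set of $m$ for which
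$L_m$ meets $L$. It is defined by a determinant of multidegree $(1,\dots,1)$.
Consider the pairs $(m,v)$, where $v=(v_1,\dots,v_n)$ is a point of $L\cap L_m$.
Those for which $v$ has full support form an open subset of $PG(L)$. Those for
which $v$ has support $J\ne\{1,\dots,n\}$ form a set of dimension at most
\begin{equation}\label{stratum}
\dim(L\cap V_J)-1+n-|J|\le n-2.
\end{equation}
It follows that $Y_L$ is an irreducible hypersurface, and that $L\cap L_m$ is a
single point $v$ outside a subset of dimension at most $n-3$. Where this is so,
differentiating the determinant shows that $Y_L$ is smooth, with conormal vector
$$(v_1^{\otimes2},\dots,v_n^{\otimes2}).$$
Here the cotangent space of $PG(V_i)$ at $m_i$ is identified with $m_i^{\otimes2}$.
The tangent space therefore determines $v$ up to the isometries
$\varepsilon=(\pm1,\dots,\pm1)$. In particular $Y_L$ determines $L$ up to these
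isometries.

A single member of $\cL$ meets at least $cq^{n-1}$ members of $\cR$, so
$|\cL|\ge cq^{n-1}$. Now (\ref{crude}) gives $|\cL|\ge cq^n$. Take a carrier $W$ with
$\gamma=1/n^2$. Its generic member $L$ satisfies (\ref{cut}). It remains to check
conditions (a) and (b) of Lemma~\ref{cover}.

First, $L$ has no point $P$, algebraic over $F(L)$, with at most one parameter and
support of size at most two. By (\ref{cut}) the support would be a pair
$\{i,i+s\}$, and no other point of $L$ could have that support. By
Lemma~\ref{motion}(i), $L$ would be spanned by $n$ conjugates of $P$, whose supports
are the $n$ cyclic shifts of this pair. Each index $j$ lies in two of these
supports, which have only $j$ in common. The two points are orthogonal, so their
components in $V_j$ are proportional. Hence $L=L_m$ for some $m$, contrary to
(\ref{cut}).

Suppose that (a) fails along $C$, and let $m$ be the generic point of $C$. Then
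$L_1\cap L_m=\langle v\rangle$ and $L_2\cap L_m=\langle\varepsilon v\rangle$ for some
$\varepsilon$. Let $J$ be the support of $v$. If $|J|=n$, then $v$ traces a
hypersurface of $PG(L_1)$ as $m$ runs over $C$. So $\varepsilon L_1$ is adjacent to
$L_2$, contrary to Lemma~\ref{motion}(iii). If $|J|<n$, then equality holds in
(\ref{stratum}) and $v$ is generic in $M=L_1\cap V_J$, which has dimension $|J|-1$.
Thus $M=\varepsilon(L_2\cap V_J)$ is algebraic over both $F(L_1)$ and $F(L_2)$. As
$(L_1,L_2)$ has $2\dim W-1$ parameters, $M$ has at most one. By
Lemma~\ref{motion}(i) it is a point, so $|J|=2$, which we have just excluded.

Suppose that (b) fails, so that $Y_L$ touches a fixed hypersurface $B$ along a
variety $C$ whose generic point $m$ is generic in $B$. Let
$L\cap L_m=\langle v\rangle$, with support $J$. The conormal vectors of $B$ have
support $J$, so $B$ is pulled back from a hypersurface of $\prod_{i\in J}PG(V_i)$.
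Since the conormal vector determines $v$ up to signs, $v$ lies on a fixed variety of
dimension at most $|J|-1$. As $m$ runs over $C$, the point $v$ traces a variety
$K\subseteq PG(L)$ of dimension at least $(n-2)-(n-|J|)=|J|-2$. By parts (ii) and (i)
of Lemma~\ref{motion}, $K$ is a point with at most one parameter. Then $|J|\le2$,
and we have the same contradiction. \eop

For the rest of the paper $n=3$. Over $\Fb$ we use the conjugates $x_i$, $y_i$, $m_i$
of $x$, $y$, $m$ as coordinates, with corresponding basis $e_i,f_i$ of $V$. Whenever
$i,j,k$ occur together they are $1,2,3$ in some order. The map $M_m$ becomes the
symmetric matrix with zero diagonal and $(i,j)$ entry $m_k$.

Recall that a tangent vector at $L$ to the variety of Lagrangians is a quadratic
form on $L$, namely $v\mapsto(v,\dot v)$. For the twisted field spread $\cT$ the
tangent forms are spanned by the products $x_ix_j$. Their three common zeros trace
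out the planes $\pi_k=\langle e_k,f_i,f_j\rangle$. We call these the {\em base
planes} of $\cT$.

The planes $T'_m$ belong to another twisted field spread $\cT'$. The {\em partners}
of $\cT$ are the images of $\cT'$ under the maps $(x,y)\mapsto(x,y+M_bx)$, $b\in E$,
all of which preserve $\cT$. The base planes of a partner are
$$\Lambda_k(b)=\langle e_i+b_kf_j,\ e_j+b_kf_i,\ f_k\rangle .$$
The plane $\Lambda_k(b)$ is disjoint from $\pi_k$. On the other hand it meets
$\Lambda_k(b')$ in $f_k$ and $\Lambda_j(b')$ in $e_i+b_kf_j+b'_jf_k$. Hence two
partners of $\cT$ are never partners of each other.

\begin{lemma}\label{small}
Let $\cU$ be a twisted field spread or a BBLP spread of $PG(5,q)$. Any other
symplectic spread $\cS$ has at least $cq^3$ members outside $\cU$.
\end{lemma}

{\it Proof.}
A plane outside a spread meets at most one member in a line, so it meets at least
$q^2+1$ members. Hence $|\cS\setminus\cU|=|\cU\setminus\cS|>q^2$. We may assume that
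$\cU\subseteq\cT\cup\cT'$. Interchanging $\cT$ and $\cT'$ if necessary, there are
$q^2/2$ planes $L\in\cS\setminus\cU$ each meeting at least $q^2/2$ members of
$\cU\cap\cT$. Discard the one, if any, which meets the plane $x=0$ in a line.

For each remaining $L$, the equation $y=M_mx$ defines a rational map from $PG(L)$
onto a dense subset of an irreducible surface in $m$-space. Differentiating, and
using that $L$ is totally isotropic, gives $x^TM_{dm}x=0$. So the surface has
conormal vector $(x_2x_3,x_3x_1,x_1x_2)$. This determines the general point
$(x,M_mx)$ of $L$, so different planes give different surfaces. Now apply
(\ref{crude}). \eop

\begin{lemma}\label{halves}
Let $A,A'\subseteq E^*$ lie in the same coset of the squares. If $T_m$ is disjoint
from $T'_w$ for all $m\in A$ and $w\in A'$, then $|A||A'|=O(q^{11/2})$.
\end{lemma}

{\it Proof.}
We have $\det(I-M_mM_w)=(1-\Tr(mw))^2-4(mw)^{1+q+q^2}$. So the two planes meet if
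and only if $mw\in H$, where $H$ is the set of $z$ for which $T_z$ meets $T'_1$. The
points of $T'_1$ are $(\Tr(y)-y,y)$. Those with $\Tr(y)=0$ lie in $T_1$, and the
others lie in $q^2$ further members. From the identity
$\Tr(xy)-2xy=2zx^{q+q^2}$ on $T_z$, and its counterpart on $T'_1$, we find
$$H=\{1\}\cup\{(y/(1-y))^{q+q^2}\mid \Tr(y)=1\}.$$
This is a set of $q^2+1$ squares.

Let $\chi$ be a character of $E^*$ with $\chi^2\ne1$. Then $\psi=\chi^{q+q^2}$ is
non-trivial, since $(q+1,q^3-1)=2$. Fix $\theta\ne0$ of trace zero, and divide the
set $\Tr(y)=1$ into $q$ lines $y=\theta(t+\alpha)$, $t\in GF(q)$. On such a line
$1-y=-\theta(t+\beta)$, where $\beta=\alpha-1/\theta$. Neither $\alpha$ nor $\beta$
lies in $GF(q)$, and they are conjugate on at most two of the lines. On the other
lines $g\mapsto\psi(g(\alpha)/g(\beta))$ is a non-trivial Dirichlet character of
$GF(q)[X]$ with a modulus of degree six. By Weil's bound (see \cite{Wan}) its sum
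over the polynomials $X+t$ has absolute value at most $5\sqrt q$. Hence
$\sum_{z\in H}\chi(z)=O(q^{3/2})$.

By orthogonality and Parseval's identity, the number of pairs in $A\times A'$ with
$mw\in H$ is
$$\frac{2(q^2+1)}{q^3-1}|A||A'|+O(q^{9/2}),$$
and this number is zero. \eop

\begin{theorem}\label{twisted}
For every $\delta>0$ there is a $p_0$ with the following property. If $GF(q)$ has
characteristic at least $p_0$, and a symplectic spread $\cS$ of $PG(5,q)$ contains at
least $\delta q^3$ members of a twisted field spread $\cT$, then $\cS$ is one of the
spreads of Table 1.
\end{theorem}

{\it Proof.}
Suppose that $\cS$ is not in Table 1. We claim that any $\cL\subseteq\cS\setminus\cT$
with at least $cq^3$ members has at least $cq^3$ members in some partner of $\cT$.
Take a carrier $W$ of $\cL$ with $\gamma=0$.

At most $q^2+q+1$ members of $\cL$ meet the plane $x=0$, so the generic $L\in W$ is
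the graph $y=Sx$ of a symmetric matrix. For a rational graph outside $\cT$ the
diagonal entries $d_1,d_2,d_3$ of $S$ are conjugate and non-zero. Hence they are
non-zero for $L$. Put $a_k=S_{ij}-m_k$. Then $T_m$ meets $L$ when
$$\det(S-M_m)=d_1d_2d_3+2a_1a_2a_3-d_1a_1^2-d_2a_2^2-d_3a_3^2=0.$$
The closure $Y_L$ of this surface in $Z={\mathbb P}^3$ is a Cayley cubic. It is
irreducible, has four singular points, and determines $S$. At a smooth affine
point its conormal vector is $(x_2x_3,x_3x_1,x_1x_2)$, where $x$ spans the kernel of
$S-M_m$. If $x_1x_2x_3\ne0$, this vector determines $x$, and the point $(x,Sx)$
determines $m$. If $x_k=0$, then the conormal vector is $dm_k$ and
\begin{equation}\label{edge}
(S_{ij}-m_k)^2=d_id_j .
\end{equation}
In this case $m$ lies on one of two lines of $Y_L$. Along either line the point
$(x,Sx)$ is constant, and is determined by the line.

The surfaces $Y_L$ with $L\in\cL$ miss at least $\delta q^3-1$ rational points, so one
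of the conditions of Lemma~\ref{cover} fails.

Suppose that (a) fails along a curve $C$. If $C$ is affine and $x_1x_2x_3\ne0$ on it,
then $L_1$ and $L_2$ share a curve, contrary to Lemma~\ref{motion}(iii). If $C$ is
affine and $x_k=0$ on it, then $L_1$ and $L_2$ share a point which is algebraic over
each of $F(L_1)$ and $F(L_2)$. This point has at most one parameter. By
Lemma~\ref{motion}(i), $\cS$ has $cq^3$ members in a regular spread, and so is
regular by Theorem~\ref{regular}.

Otherwise $C$ is a line at infinity, say $m_0=m_1=0$, where $m_0$ is the homogenising
coordinate. The tangent planes along this line are
$$2m_2m_3\,dm_1=(2S_{23}m_2m_3-d_2m_2^2-d_3m_3^2)\,dm_0 .$$
So $(d_2,S_{23},d_3)$ is the same for $L_1$ and $L_2$, and has at most one parameter.
Since $W$ is defined over $F$, the same holds for the two conjugate triples. If the
$d_i$ were not fixed, all of $S$ would have only one parameter. So they are fixed,
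and $W$ is the closure of a translate $\{S_0+M_m\}$ of the twisted field family. We
obtain a set $A\subseteq E$ of size at least $cq^3$ whose differences avoid a Cayley
cubic. Non-trivial additive character sums over this surface are $O(q^{3/2})$, by
Weil's bound on its plane sections. The number of pairs in $A$ with difference on
the surface is therefore $(1+o(1))|A|^2/q+O(q^{3/2}|A|)$. This is positive, a
contradiction.

Hence (b) fails, for some fixed surface $B$ and a curve $C$ which is not fixed. Then
$C$ is not at infinity. If $x_1x_2x_3\ne0$ on $C$, the points $(x,M_mx)$ trace a curve
in $PG(L)$. This curve lies on a fixed variety of dimension at most two, determined
by the conormal vectors of $B$. That contradicts parts (ii) and (i) of
Lemma~\ref{motion}. So $B$ is a plane $m_k=b_k$, and by (\ref{edge}) the equation
$(S_{ij}-b_k)^2=d_id_j$ and all its conjugates hold on $W$. If $b_k$ were not in the
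cubic extension of $F$, there would be two such equations for each $k$, and $W$
would be finite. Thus the $b_k$ are the conjugates of some $b\in E$, and the adjugate
of $S-M_b$ has zero diagonal. Either $S-M_b$ has rank at most one, in which case
any two members of $W$ meet, or its inverse has zero diagonal. In the second case
$W$ is the variety of a partner of $\cT$. This proves the claim.

By Lemma~\ref{small} and the claim, $\cS$ has at least $cq^3$ members in a partner,
which we may take to be $\cT'$. Suppose that $cq^3$ members of $\cS$ lie outside
$\cT\cup\cT'$. Then $cq^3$ of these lie in another partner $\cT''$ of $\cT$. Applying
the claim to them, with $\cT'$ in place of $\cT$, shows that $\cT''$ is also a partner
of $\cT'$. We saw that this is impossible.

So all but $o(q^3)$ members of $\cS$ lie in $\cT\cup\cT'$, with at least $cq^3$ in each.
By Lemma~\ref{halves}, apart from $o(q^3)$ exceptions, the $m$ with $T_m\in\cS$ lie in
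one coset of the squares and the $w$ with $T'_w\in\cS$ lie in the other. The two
possibilities are interchanged by multiplying $y$ by a non-square of $GF(q)$. Thus
$\cS$ has only $o(q^3)$ members outside a BBLP spread, and by Lemma~\ref{small} it is
that spread. \eop

For each spread in Table 1, the plane through a point is found by solving linear
equations for $m$. It is therefore a rational function of the point, or in the BBLP
case one of two such functions. We now prove the converse. The tool is the
classical theory of the focal locus of a congruence of planes.

\begin{theorem}\label{rational}
For every $d$ and $\delta>0$ there is a $p_0$ with the following property. Let $GF(q)$
have characteristic at least $p_0$, and let $\cS$ be a symplectic spread of $PG(5,q)$.
Suppose that a rational map, given in Pl\"ucker coordinates by forms of degree at
most $d$ over $GF(q)$, sends at least $\delta q^5$ points to the planes of $\cS$ which
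contain them. Then $\cS$ is a regular spread, a twisted field spread or a BBLP spread.
\end{theorem}

{\it Proof.}
There is a set $\cL$ of $cq^3$ planes of $\cS$, each containing $cq^2$ of the given
points. The map is constant on each of these planes. Its image is therefore dense
in an irreducible threefold $Z$ of Lagrangians, in which $\cL$ is Zariski dense, and
the projection
$$\rho:\{(L,v)\mid L\in Z,\ v\in PG(L)\}\longrightarrow{\mathbb P}^5$$
is birational. By Theorems~\ref{regular} and \ref{twisted}, it is enough to show that
$Z$ is the variety of a regular or a twisted field spread.

Over a smooth point $L$ of $Z$, the tangent space is a net $N$ of quadratic forms on
$L$. The kernel of $d\rho$ at $(L,v)$ is identified with the set of forms in $N$ which
are singular at $v$. So $\rho$ ramifies along the Jacobian cubic $J$ of $N$. By
Zariski's main theorem, ramified points lie on fibres of positive dimension, and an
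unramified point is alone in its fibre. In particular the cubics $J$ lie in a variety
of dimension at most three, which has $O(q^3)$ rational points. The planes of $\cL$
are disjoint, so only $O(q^2)$ of these cubics have an irreducible component defined
over $GF(q)$. For a general $L\in\cL$, then, $J$ consists of three conjugate lines
$\ell_i$, with equations $\xi_i=0$.

These lines are not concurrent. Suppose that they meet at the rational point
$(0,0,1)$, in coordinates $(r,s,z)$ on $L$. Then $J$ does not involve $z$, and $N$
contains a form $Q(r,s)$. If $N$ contains two independent forms in $r,s$, then $J$ has
a rational linear factor. If not, a basis of $N$ can be completed, modulo forms in
$r,s$, either by $rz,sz$ or by $z^2,rz$. In the first case the coefficient of $z$ in $J$
is $\pm2Q$. In the second the coefficient of $z^2$ is $\pm2\,\partial Q/\partial s$, so
$Q$ is a multiple of $r^2$ and $r$ divides $J$. Each case is impossible.

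Thus $J$ has no rational point, and no non-zero rational form in $N$ is singular. The
discriminant of $N$ is then a plane cubic without rational points, hence also a union
of three lines. If one form is singular at every point of $\ell_i$, it is $\xi_i^2$.
Otherwise the forms singular at points of $\ell_i$ make up a pencil of line pairs with
moving vertex, so they have the common factor $\xi_i$. Two conjugate pencils of this
kind meet in $\xi_i\xi_j$. Hence
$$N=\langle\xi_1^2,\xi_2^2,\xi_3^2\rangle\qquad\mbox{or}\qquad
N=\langle\xi_2\xi_3,\xi_3\xi_1,\xi_1\xi_2\rangle .$$
By density, one of these holds generically on $Z$. Work in an \'etale neighbourhood
of a general $L\in\cL$, and let $P_i$ be a vector spanning $\ell_j\cap\ell_k$. The
Frobenius map permutes the three indices cyclically.

In the first case, the fibre of $\rho$ through a general point of $\ell_k$ is an
integral curve of the direction field $\xi_k^2$. This curve does not depend on the
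point, so $\ell_k$ is constant along it. Thus each $P_i$ is constant in two
independent directions and has one parameter. As in Lemma~\ref{motion}(i), $Z$ is the
variety of a regular spread.

In the second case choose vector fields $X_1,X_2,X_3$ so that $(P_a,X_bP_e)$ is $1$ when
$a,b,e$ are distinct and $0$ otherwise. Let $\Sigma_i$ be the locus of $P_i$. Since
$(P_i,dP_i)=0$, the tangent space $\pi_i$ to the cone over $\Sigma_i$ is totally
isotropic. So $\pi_i=\langle P_i,X_jP_i,X_kP_i\rangle$ and
$X_iP_i\in\pi_i\cap L=\langle P_i\rangle$. At $P_1+tP_2$ the fibre of $\rho$ has direction
$tX_2-X_1$, and along the fibre this point stays on $\ell_3$. Hence
$X_2P_1-X_1P_2\in\langle P_1,P_2\rangle$, and we may define a Lagrangian
$$\Lambda_3=\langle P_1,P_2,X_2P_1\rangle=\langle P_1,P_2,X_1P_2\rangle .$$
As $\pi_1$ is constant along $X_1$, we have $X_1X_2P_1\in\pi_1$. Differentiating
$(X_2P_1,P_2)=0$ shows that this vector is orthogonal to $P_2$, so it lies in
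$\langle P_1,X_2P_1\rangle$. Thus $\Lambda_3$ is constant along $X_1$, and similarly
along $X_2$, but not along $X_3$.

In this way we obtain three curves of Lagrangians $\Lambda_k(t_k)$. The $t_k$ are local
coordinates on $Z$, and $\Lambda_j\cap\Lambda_k=\langle P_i\rangle$. The tangent vector
to the $k$-th curve defines a conic $C_k$ in the plane $\Lambda_k$. It contains $P_i$ and
$P_j$, which move along it independently when $t_k$ is held constant. The three conics
have the same rank.

Suppose that they are singular. Then two lines of $\Sigma_i$ pass through its general
point, so $\Sigma_i$ is a plane or a smooth quadric surface. The tangent planes of a
quadric surface cannot all be Lagrangian, so $\Sigma_i$ is the fixed plane $\pi_i$. The
planes $\pi_i$ and $\pi_j$ meet $\Lambda_k$ in lines, so they share a point $f_k$. Their
intersection is orthogonal to $P_i$ and $P_j$ and disjoint from $L$, so it is just this
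point. Let $e_1,e_2,e_3$ be conjugate vectors spanning the vertices of one general
member of $\cL$, and scale the $f_k$ to give a dual basis. Then
$\pi_i=\langle e_i,f_j,f_k\rangle$, so the general member of $Z$ is the graph of a
symmetric matrix with zero diagonal. This is the twisted field spread.

It remains to exclude smooth conics. In that case two general members of one curve
$\Lambda_k$ are disjoint. So the three curves are distinct, and $Z$ is birational to
their product. Let $\Gamma\subset Z$ be the curve given by general values of $t_2,t_3$.
Its degree in the Pl\"ucker embedding is at least two, because its tangent forms have
rank two while those of a line have rank one. Let $L'$ be a member of $Z$ which is
generic with respect to $\Gamma$, with coordinates $t_k'$. The planes meeting $L'$ form
a hyperplane section. This contains the point $t_1=t_1'$ of $\Gamma$ with multiplicity
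one, since the lowest order term of the determinant along the diagonal of $Z\times Z$
is a non-zero multiple of $\prod(t_k-t_k')$.

Let $L\in\Gamma$ be another plane which meets $L'$. Suppose that $L$ is generic on
$\Gamma$. A common point of $L$ and $L'$ has two preimages under $\rho$, so it lies on
$\ell_a(L)\cap\ell_b(L')$ for some $a,b$. These are lines of the distinct planes
$\Lambda_a(t_a)$ and $\Lambda_b(t'_b)$. If $t_a$ and $t_b'$ are algebraically dependent,
then $a=1$. The other four coordinates then make the two lines independent general
secants of the two conics, and such lines do not meet. If $t_a$ and $t'_b$ are
independent, then $a\ne b$ and the two planes meet in one point, which lies on both
conics. It is therefore a vertex of both $L$ and $L'$. But the vertices of members of
$\Gamma$ lie on curves determined by $\Gamma$, while those of $L'$ are generic points of
the surfaces $\Sigma_i$. This too is impossible.

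So $L$ does not vary with $L'$, and it meets every member of $Z$. The tangent forms at
$L'$ vanish on $L\cap L'$, which is therefore a vertex of $L'$. Hence $L$ contains some
$\Sigma_i$, and with it the conic $C_k$ and its plane $\Lambda_k$. This contradicts the
fact that $\Lambda_k$ varies. \eop

These results fall short of a full classification, and we end by noting their
limits. The constants $p_0$ are not explicit. Theorem~\ref{rational} does not cover
spreads whose formulas need a non-trivial automorphism of $GF(q)$, such as the semifield
spreads of \cite{LMPT}, or those in which the plane through a point is an algebraic
function of higher degree. Finally, the oddness of $n$ in Theorem~\ref{regular} ensures
that enlarging the ground field never leads to $n=2$. There the hypersurfaces $Y_L$ are
circles of an inversive plane, two of which meet in a pair of points, and the proof of
Lemma~\ref{cover} breaks down. The method therefore gives no new information about the
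symplectic spreads of $PG(3,q)$ studied in \cite{BZ}.

\end{document}
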